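# The Nosé–Hoover thermostated Lorentz gas in a weak field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weak-field behavior of the periodic Lorentz gas under the Nosé–Hoover thermostat. Without a field the thermostat has a first integral, and the dynamics is not ergodic. We prove that under a field $\varepsilon$ this integral and the position of the particle converge, on times of order $\varepsilon^{-2}$, to an explicit diffusion process. For all response times outside a discrete set we obtain its steady state in closed form. The velocity density is neither microcanonical nor canonical. The conductivity lies strictly between $D$ and $2D$, where $D$ is the diffusion coefficient at the thermal speed. The Einstein relation of the Gaussian thermostat is recovered in the limit of vanishing response time.

## I. Introduction

A particle driven through an array of scatterers heats up unless a thermostat removes the energy supplied by the field. For the Gaussian isokinetic thermostat, the weak-field regime of the periodic Lorentz gas is well understood. Chernov, Eyink, Lebowitz and Sinai [1] constructed the steady state and proved Ohm's law and the Einstein relation. The theory extends to other small forces for which a conservation law keeps the collision map two-dimensional [2].

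The Nosé–Hoover thermostat [3] imposes no such law. Rateitschak, Klages and Hoover [4] simulated it in the periodic Lorentz gas and found nonergodic motion at zero field. Under a field they found steady states whose velocity density retains microcanonical features for short response times $\tau$ and looks nearly canonical for long ones. They expected the conductivity to approach the diffusion coefficient $D$ in weak fields. They could not confirm this for large $\tau$, where the density changes abruptly as the field is switched off.

The closest rigorous results that we know concern other models. Chernov and Dolgopyat [5] proved a diffusion limit for the Lorentz gas without a thermostat, where the position determines the speed. Bonetto, Chernov, Korepanov and Lebowitz [6] showed that, for several particles sharing a Gaussian thermostat, effects of second order in the field select the speed distribution. They proved the corresponding limit for random collisions. Castorrini [7] treats the mean-field limit of the deterministic version.

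Here we solve the weak-field problem for the deterministic Nosé–Hoover model, whose thermostat oscillates as fast as the particle collides and acts back on the trajectory. We use the method of standard pairs and martingale problems of Refs. [5,8] and the Kawasaki identity as in Ref. [1]. The estimates for the enlarged phase space are proved below.

Section II defines the model and Section III treats equilibrium. Section IV states the diffusion limit and derives the probability density and the conductivity. The diffusion limit is proved in Sections V and VI. Section VII contains our conclusions.

## II. The thermostat for the periodic Lorentz gas

A particle of unit mass moves in the plane and is reflected elastically by disks of radius one, centered on a triangular lattice. The gap $w$ between neighboring disks satisfies $0<w<4/\sqrt3-2$, so free flights are bounded. The value used in Ref. [4] is $w\simeq0.2361$. Between collisions
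$$\dot q=p,\qquad \dot p=\varepsilon e_1-\zeta p,\qquad \dot\zeta=\frac1{\tau^2}\Big(\frac{p^2}{2T}-1\Big).\tag1$$
The field direction $e_1$ may make any angle with the lattice. Rescaling time reduces any temperature to $T=1/2$, which we assume from now on.

Write $p=ve$ with $e=(\cos\theta,\sin\theta)$, put $y=(v,\zeta)$, and use the path length $s$ as time. Then
$$q'=e,\qquad \theta'=-\varepsilon k(y)\sin\theta,\qquad y'=Y_0(y)+\varepsilon\cos\theta\,Y_1(y),\tag2$$
where
$$k=v^{-2},\qquad Y_0=-\zeta\,\partial_v+\tau^{-2}(v-v^{-1})\,\partial_\zeta,\qquad Y_1=v^{-1}\partial_v .$$
Collisions do not change $y$. The function
$$h=E(v)+\tau^2\zeta^2,\qquad E(v)=v^2-1-2\ln v,\tag3$$
obeys $h'=\varepsilon g\cos\theta$, with $g=Y_1h=2(1-k)$.

## III. Equilibrium

For $\varepsilon=0$ the billiard and the thermostat decouple. Let $\mu$ be the normalized Liouville measure of the unit-speed billiard flow $\mathcal T^s$ in one period cell. We use the theorem of Baladi, Demers and Liverani [9, Corollary 1.3]: for a planar dispersing billiard with finite horizon and disjoint smooth scatterers, Lipschitz functions satisfy
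$$|\mu(F_1\cdot F_2\circ \mathcal T^s)-\mu(F_1)\mu(F_2)|\le C\|F_1\|_{\rm Lip}\|F_2\|_{\rm Lip}\,e^{-cs}.\tag4$$
(It is stated there for a square cell; the shape of the cell plays no role.)

By hexagonal symmetry the velocity autocorrelation is scalar, $\mu\big(e_i(0)e_j(r)\big)=\delta_{ij}K(r)$. Put
$$\hat K(\omega)=\int_0^\infty K(r)\cos\omega r\,dr,\qquad D=\hat K(0).\tag5$$
The diffusion coefficient $D$ is positive [10]. The spectrum $\hat K$ is nonnegative, tends to zero at infinity, and is real analytic by (4).

We call $\tau$ *regular* if $\hat K(\sqrt2/\tau)>0$. All large $\tau$ are regular, and the exceptional values of $1/\tau$ form a discrete set.

The flow $\phi^s$ of $Y_0$ conserves $h$, and its orbits are closed; these are the known Toda oscillations of the thermostat [11]. Let $P(h)$ be their period in $s$. Let $\langle\cdot\rangle_h$ denote the average over $s$ along an orbit, and also over $\theta$ if that variable occurs. With $g_n$ the Fourier coefficients of $g$ along the orbit, define
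$$\bar g(h)=\langle g\rangle_h,\qquad A(h)=\int_0^\infty K(r)\langle g\cdot g\circ\phi^r\rangle_h\,dr=\sum_{n\in\mathbb Z}|g_n|^2\,\hat K\Big(\frac{2\pi n}{P}\Big).\tag6$$

**Lemma 1.** We have $\sqrt2\,\tau\le P\le2\pi\tau$. The function $M=-P\bar g$ satisfies
$$M'=P\langle k\rangle_h=P+M/2,\qquad M(0)=0 .$$
For $h>0$ we have $\bar g<0$, $M\le Ce^{h/2}$ and $D\bar g^2\le A\le Ce^h$. As $h\to0$, $\bar g/h\to-1$ and $A/h\to4\hat K(\sqrt2/\tau)$.

*Proof.* The period is $P=2\tau\int_{v_-}^{v_+}(h-E)^{-1/2}dv$, where $v_\pm$ are the turning points. Since $E''\ge2$, we have $h-E\ge(v-v_-)(v_+-v)$, which gives the upper bound. Since $E\le2(v-1)^2$ for $v\ge1$, we have $v_+-1\ge\sqrt{h/2}$, which gives the lower bound.

Next, $dv\,d\zeta=dh\,ds/2\tau^2$ and $\operatorname{div}Y_1=-k$. The divergence theorem gives $\oint g\,ds=-\int_0^hP\langle k\rangle\,dh$. This is the equation for $M$, and the statements on $M$ and $\bar g$ follow from it.

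The term $n=0$ in (6) is $D\bar g^2$. Since $K$ decays exponentially, $A\le C(\oint|g|\,ds)^2\le Ce^h$. For small $h$, $g$ is to leading order a harmonic oscillation with amplitude $\sqrt{8h}$ and frequency $\sqrt2/\tau$. Dominated convergence in (6) gives the last limit. ∎

## IV. Nonequilibrium

### A. Slow variables

Let $X=\varepsilon q$ and $\bar s=\varepsilon^2s$. On functions of $(X_1,X_2,h)$, $h>0$, define
$$\mathcal LG=\frac1\Xi\operatorname{div}(\Xi\,\mathsf a\,\nabla G),\qquad \Xi=P(h)e^{2X_1-h},\qquad \mathsf a=\begin{pmatrix}D&0&D\bar g\\0&D&0\\D\bar g&0&A\end{pmatrix}.\tag7$$
By Lemma 1 the drift of $X$ is $D\langle k\rangle_h\,e_1$. The component $h$ is a diffusion in its own right, with generator
$$\frac1\Pi\frac d{dh}\Big(\Pi A\frac{d}{dh}\Big),\qquad \Pi=Pe^{-h+\Phi},\qquad \Phi(h)=\int_1^h\frac{2D\bar g}{A}\,dh'.\tag8$$

This process reaches neither $0$ nor $\infty$ in finite time. Indeed, with $\Phi$ replaced by zero, its scale density $e^h/PA$ is nonintegrable at both ends by Lemma 1. Restoring $\Phi$ adds the drift $2D\bar g$. Since $\bar g^2/A$ is bounded, Girsanov's theorem shows that null events on finite time intervals are unchanged.

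Fix an initial position outside the disks and an initial thermostat state with $h=h_0>0$. Let the initial direction have any probability density. By conditioning, the results below also cover every absolutely continuous initial ensemble.

**Theorem 1.** Let $\tau>0$. As $\varepsilon\to0$, the process $(X,h)$, as a function of $\bar s$, converges in law on compact intervals to the diffusion with generator $\mathcal L$ started at $(0,h_0)$. Moreover, for every continuous function $F(p,\zeta)$ on $\{p\neq0\}$,
$$\varepsilon^2\int_0^{\bar s/\varepsilon^2}\big(F-\langle F\rangle_{h(s)}\big)\,ds\to0$$
in probability, locally uniformly in $\bar s$.

### B. Probability density

We return to the physical time $t$. By the *weak-field limit* of a time average we mean its limit in probability at $t=\Theta/\varepsilon^2$, with first $\varepsilon\to0$ and then $\Theta\to\infty$.

**Theorem 2.** Let $\tau$ be regular. For bounded continuous $F$, the weak-field limit of $t^{-1}\int_0^tF(p,\zeta)\,dt'$ is $\nu(F)$, where $\nu$ is the probability measure
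$$d\nu\;\propto\;\exp\big[-p^2-\tau^2\zeta^2+\Phi(h)\big]\,d^2p\,d\zeta .\tag9$$
It does not depend on the initial condition.

*Proof.* By Lemma 1, $\Phi$ is strictly decreasing, and for regular $\tau$ it is bounded near $h=0$. Thus $\Pi$ is integrable, while the scale density $1/\Pi A$ is nonintegrable at both ends. The diffusion (8) is therefore positive recurrent, with invariant density proportional to $\Pi$. Write $\mathbb E_\Pi$ for the corresponding mean, combined with $\langle\cdot\rangle_h$. Lemma 1 gives $\mathbb E_\Pi k<\infty$, and hence $\mathbb E_\Pi v^{-1}<\infty$.

Since $dt=ds/v$, Theorem 1 shows that $\varepsilon^2t$ and $\varepsilon^2\int F\,dt$ converge, jointly with $(X,h)$, to $\int\langle1/v\rangle_h\,d\bar s$ and $\int\langle F/v\rangle_h\,d\bar s$. The first integral is strictly increasing and unbounded, so this time change can be inverted. The ergodic theorem for (8) then gives the limit $\mathbb E_\Pi(F/v)/\mathbb E_\Pi(1/v)$. This is the mean of $F$ with weight $v^{-1}e^{-h+\Phi}dv\,d\zeta\,d\theta$, which is (9). ∎

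The canonical ensemble would correspond to constant $\Phi$. Since $\Phi$ is strictly decreasing, the ratio of the velocity density to the Maxwellian is strictly increasing for $v<1$ and strictly decreasing for $v>1$. The deviation comes from the off-diagonal coefficient $D\bar g$ in (7), which couples the current to the thermostat.

Theorem 2 also accounts for the abrupt change seen in Ref. [4]. At $\varepsilon=0$ the density is carried by one level set of $h$. A weak field spreads it into the density (9), but needs a time of order $\varepsilon^{-2}$ to do so.

### C. Conductivity

**Theorem 3.** Let $\tau$ be regular. The weak-field limit of $q(t)/\varepsilon t$ is $\sigma_0e_1$, where
$$\sigma_0=D\,\nu(1/v),\qquad\text{and}\qquad D<\sigma_0<2D.\tag{10}$$
As $\tau\to0$ through regular values, the velocity distribution becomes microcanonical and $\sigma_0\to D$.

*Proof.* In the limit process, $X$ is $De_1\int\langle k\rangle_h\,d\bar s$ plus a Brownian motion. Hence $X/\bar s\to D\,\mathbb E_\Pi(k)\,e_1$. The time change above gives
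$$\sigma_0=D\,\mathbb E_\Pi(k)/\mathbb E_\Pi(1/v)=D\,\nu(1/v).$$

The equation for $\zeta$ shows that $\langle v-v^{-1}\rangle_h=0$, that is, $\nu(v^2)=1$. Jensen's inequality gives $\nu(1/v)>1$ and $\nu(v)<1$. The first of these is the lower bound. For the upper bound, integrate by parts:
$$\int M'e^{\Phi-h}=\int M(1-\Phi')e^{\Phi-h}>\int Me^{\Phi-h}=2\int(M'-P)e^{\Phi-h}.$$
Thus $\mathbb E_\Pi k<2$, and $\sigma_0=D\,\mathbb E_\Pi(k)\,\nu(v)<2D$.

The quantities $P/\tau$ and $|g_n|$ do not depend on $\tau$. Therefore $A\to D\bar g^2$ as $\tau\to0$, and always $2/\bar g\le\Phi'<0$. So $e^\Phi$ converges to $\exp\int_1^h2/\bar g$, which is not integrable at zero because $\bar g\sim-h$. On each half-line $h\ge h_*>0$, the integral of $(1+\langle k\rangle_h)\Pi/\tau$ stays bounded. By Fatou's lemma all the weight moves to $h=0$, where $v=1$, and $\sigma_0\to D$. ∎

In this limit, therefore, the relation $\sigma\to D$ anticipated in Ref. [4] fails for every regular $\tau$.

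## V. Unstable curves

Fix $0<h_1<h_0<h_2$. For $h_1\le h\le h_2$ use the coordinates $y=(h,\vartheta)$, where $\vartheta\in\mathbb R/\mathbb Z$ is the phase, so that $Y_0=P(h)^{-1}\partial_\vartheta$. Extend $1/P$, $Y_1$ and $k$ to the whole cylinder as smooth functions with bounded derivatives, with $1/P$ bounded away from zero, and keep $g=Y_1h$. We work with this modified system until the end of Section VI. The derivatives of $\phi^s$ grow polynomially in $s$.

We need more general forces $\theta'=-f(s,y)\sin\theta$, where $f$ and its first three derivatives are $O(\varepsilon)$. The true force is $f=\varepsilon k(y)$. A force is *prescribed* if it does not depend on $y$, and in that case $y$ is dropped.

Throughout, $\varepsilon$ is small and $L=\lceil|\ln\varepsilon|\rceil$. We write $a\lesssim b$ for $|a|\le CL^Cb$, with $C$ independent of $\varepsilon$.

### A. Linearized dynamics

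A collision state is $z=(\beta,\gamma,y,s)$. Here $\beta$ is the polar angle on the disk and $\gamma$ is the angle of reflection. The outgoing direction is $\theta=\beta+\gamma$, and the incoming one is $\beta+\pi-\gamma$. We describe a variation of $z$ by
$$Q=(d\beta,d\theta,u),\qquad u=(\sin\gamma\,d\beta-ds,\;dy-Y_0\,ds).$$
Up to terms $O(\varepsilon)Q$, the variation at fixed $s$ has transverse displacement $\cos\gamma\,d\beta$ and angle $d\theta$, while $u$ consists of the longitudinal displacement and the variation of $y$.

Follow these quantities along a flight of length $\ell\ge w$ to the next collision $z_+$. There the incoming transverse displacement is $-\cos\gamma_+\,d\beta_+$. This gives
$$\begin{aligned}\cos\gamma_+\,d\beta_+&=-(\cos\gamma\,d\beta+\ell\,d\theta)+O(\varepsilon)Q,\\ d\theta_+&=2\,d\beta_+-d\theta+O(\varepsilon)(Q,d\beta_+),\\ u_+&=\Sigma u+O(\varepsilon)(Q,d\beta_+).\end{aligned}\tag{11}$$
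The matrix $\Sigma$ is the shear that adds $\ell(1/P)'$ times the $h$-component to the $\vartheta$-component. Each $O(\varepsilon)$ is a smooth function of $(z,z_+)$ with $C^1$ norm $O(\varepsilon)$. This remains true at grazing, because these terms come only from the free motion and from $ds_+=\sin\gamma_+\,d\beta_+-u_{+,1}$.

Define the *slope* $\xi=(S,U)=(d\beta,u)/d\theta$, and put $R=S\cos\gamma+\ell$. For $0\le S\le1$ and $|U|\le1$, Eq. (11) gives
$$\begin{gathered}J:=\Big|\frac{d\theta_+}{d\theta}\Big|=\frac{\cos\gamma_++2R+O(\varepsilon)}{\cos\gamma_+},\\ S_+=\frac R{\cos\gamma_++2R}+O(\varepsilon),\qquad U_+=\frac{-\cos\gamma_+\,\Sigma U}{\cos\gamma_++2R}+O(\varepsilon).\end{gathered}\tag{12}$$
Thus $\xi_+$ and $J\cos\gamma_+$ are uniformly smooth functions of $(z,z_+,\xi)$. Give the $\vartheta$-component of $u$ so small a weight that $\|\Sigma\|\le1+w$. We then have four facts.

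**(a)** $J\ge1+w$ and $J\asymp1/\cos\gamma_+$.

**(b)** For large $C_1$, the set $0\le S\le1$, $|U|\le(C_1+1)\varepsilon$ is mapped into the *cone* $w/2\le S\le2/3$, $|U|\le C_1\varepsilon$.

**(c)** On this set the slope map contracts by a factor $\kappa<1$ in the norm $(w+\cos\gamma)|\delta S|+|\delta U|$. Indeed, by (12) both diagonal blocks of its derivative have norm at most $(1+w)/(1+2w)+O(\varepsilon)$, and the other blocks are $O(\varepsilon)$.

**(d)** If two forces differ by $\lesssim\delta$ along a flight, with $\delta\ge\varepsilon^2$, then $\xi_+$ and $J\cos\gamma_+$ differ by $\lesssim\delta$ on this set. The reason is that $\partial_yf=O(\varepsilon)$ enters only multiplied by the variation of $y$ at fixed $s$, which is $O(\varepsilon)$.

### B. Standard pairs

A *standard pair* $(W,\rho)$ is a smooth curve of collision states on one disk, with slope in the cone, together with a positive density $\rho$. Length is measured by $da=|d\theta|$. We require that

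- $|W|\le l_0$ and $|d\xi/da|\le A_1$;
- the total variation of $\ln\rho$ on every subarc $V$ is at most $A_2|V|^{1/3}$.

This definition does not involve $f$, and subarcs of standard pairs are standard. For a countable family of pairs put $\mathcal Z=\sum\sup\rho$. The curves shorter than $l$ then carry mass at most $l\mathcal Z$.

Continue a flight for a fixed large length, ignoring the disks. For every other disk $O$ within reach of a free flight, let $d_O$ be the distance from this arc to the center of $O$, minus one. The *margin* of the flight is $m=\min_O|d_O|$. The disk that is actually hit has $|d_O|\asymp\cos^2\gamma_+$, so $\cos\gamma_+\ge c\sqrt m$.

**Lemma 2.** Let $l_0$ be small and $A_1,A_2$ large. After one collision, a family of standard pairs becomes a family of standard pairs, and
$$\mathcal Z_+\le\kappa\mathcal Z+C\cdot\text{mass}\tag{13}$$
with some $\kappa<1$. The points with margin $m\le x$ have mass at most $Cx\mathcal Z$.

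*Proof.* This is the usual one-step argument [10]. Where $|d_O|\le w/2$, the closest approach to $O$ occurs at a path length $\ell_O\ge w/2$. Hence
$$|\partial_ad_O|=S\cos\gamma+\ell_O+O(\varepsilon)\ge c .$$
On a short curve, each $d_O$ therefore either stays away from zero or is strictly monotone with derivative at least $c$ in modulus. This proves the bound on margins.

It also shows that the points hitting a given disk form an interval, because the order of the disks along the arc is constant on a short curve. Among the disks with $d_O<0$ on the whole curve, only the first can be hit. On the boundedly many other intervals, $\cos\gamma_+\le C\sqrt{l_0}$.

Cut the images at $|\gamma_+|=\pi/2-i^{-2}$ for $i\ge i_0$. Each of these lines is crossed at most once by each image, since $d\gamma=(1-S)\,d\theta$. By (a), the sum of $\sup J^{-1}$ over all pieces is at most
$$(1+w)^{-1}+C/i_0+C\sqrt{l_0},$$
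which is less than one for suitable $i_0$ and $l_0$. Cut the pieces longer than $l_0$ into arcs with lengths in $[l_0/2,l_0]$.

By (c), the bound $A_1$ is replaced by $\kappa A_1+C$. The new density is $\rho/J$. On a subarc $V$ of one piece, the variation of $\ln\cos\gamma_+$ is at most $C|V|^{1/3}$. So $A_2$ is replaced by $(1+w)^{-1/3}A_2+C(1+A_1)$. Both conditions are preserved when $A_1$ and then $A_2$ are large. Finally, on an arc of length at least $l_0/2$, $\sup\rho$ is bounded by a constant times its mass. This proves (13). ∎

To *stop* a family at time $s$, we iterate each curve until all its collision times are at least $s$. Unless a curve stops at once, its times then lie in $[s,s+C]$. By (13), stopping after a time $\Delta$ increases $\mathcal Z$ by a factor at most $C(1+\Delta)$.

### C. Comparison of two forces

An *observable* is a functional $F$ of the directions $\theta(s)$, $s\in I$, such that
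$$F\lesssim1,\qquad F(\theta)-F(\tilde\theta)\lesssim\int_I|e-\tilde e|\,ds .$$
Its *window* $I$ lies after the times of the initial curve and ends within a time $\lesssim1$ of them.

**Lemma 3.** Let $\delta=\varepsilon$ or $\delta=\varepsilon^2$, and let $(W,\rho)$ be a standard pair. For $0\le\lambda\le1$, let $f_\lambda$ be forces with $\partial_\lambda f_\lambda\lesssim\delta$ along the orbits. Let $W_\lambda$ be curves of collision states, parametrized by $a\in W$, with $W_0=W$ and $\|\partial_\lambda W_\lambda\|_{C^1}\lesssim\varepsilon^2$. Then, for every observable,
$$\int F\rho\,da\,\Big|_{\lambda=1}-\int F\rho\,da\,\Big|_{\lambda=0}\lesssim\delta\sup\rho .$$

*Proof.* Choose $n\lesssim1$ so that $n$ flights cover the window. We continue each orbit in $\lambda$, adjusting its starting point $a$ so that the position $\beta_n$ of its $n$th collision stays fixed. This is a finite-time form of the shadowing in Ref. [8]. While the margins are positive, it is an ordinary differential equation for $a(\lambda)$, because $\partial_a\beta_n\ne0$.

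*Step 1: the orbit moves slowly.* The $\lambda$-derivative of $z_j$ obeys (11) with an inhomogeneous term $\lesssim\delta$ in each line. Write it as $c_jV_j+N_j$. Here $V_j$ is the tangent to the $j$th image of $W_\lambda$, normalized by $d\beta=1$, and $N_j=(0,\eta_j,\upsilon_j)$. Then $N_0\lesssim\delta$ and $c_n=0$.

Choose $\alpha_j$ so that the inhomogeneous relations send $N_j-\alpha_jV_j$ to a vector with $d\beta_+=0$. Then (11) gives
$$\begin{gathered}\alpha_j=\frac{\ell_jS_j}{R_j}\eta_j+\text{err},\qquad \eta_{j+1}=-\frac{S_j\cos\gamma_j}{R_j}\eta_j+\text{err},\\ \upsilon_{j+1}=\Sigma_j\upsilon_j+\text{err},\qquad c_{j+1}=\Lambda_j(c_j+\alpha_j),\end{gathered}\tag{14}$$
where $|\Lambda_j|=J_jS_{j+1}/S_j$. Each error is $O(\varepsilon|N_j|)$ plus a bounded multiple of the inhomogeneous term. No factor $1/\cos\gamma$ occurs in it.

The coefficient in the recursion for $\eta_j$ has modulus at most $1/(1+w)$. A product of at most $n$ shears has norm $O(n)$, and $\varepsilon n^2\to0$. Hence $N_j\lesssim\delta$ and $\alpha_j\lesssim\delta$. Solving the last relation backwards from $c_n=0$ and using (a), we get $c_j\lesssim\delta$. So the collision states, the margins and $a$ all move at speed $\lesssim\delta$.

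*Step 2: the measure changes little.* Let $x=\delta L^{C_2}$ with $C_2$ large. Call $a$ good if its margins $m_0,\dots,m_{n-1}$ and its distances to the ends of $W$ exceed $x$. By Lemma 2, the other points have mass $\lesssim\delta\sup\rho$. For good points the continuation reaches $\lambda=1$ and defines an injective map $a\mapsto\tilde a$. The values of $F$ on two matched orbits differ by $\lesssim\delta$.

The initial slopes differ by $\lesssim\delta$. By (c) and (d), so do all later slopes. The derivative $d\tilde a/da$ is the ratio of the two values of $|\partial_a\beta_n|=S_n\prod_jJ_j\,|\partial_a\theta_0|$. Therefore $\mathcal J=\rho(\tilde a)(d\tilde a/da)/\rho(a)$ satisfies
$$\ln\mathcal J\lesssim\delta\sum_{j<n}m_j^{-1/2}+\operatorname{Var}_{[a-x,a+x]}\ln\rho .$$
The right side is uniformly small on good points. By Lemma 2, $\int m_j^{-1/2}\rho\,da\le C\sup\rho$. The last term has integral at most $Cx\sup\rho$. Hence
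$$\int_{\rm good}|\mathcal J-1|\,\rho\,da\lesssim\delta\sup\rho.\tag{15}$$
In particular, the image of the good set also misses only a mass $\lesssim\delta\sup\rho$. A change of variables completes the proof. ∎

## VI. Response to the field

Write $\mathbb E_W$ for the normalized mean over a standard pair. For a prescribed force, let $\mathbb E^f_\mu F$ be the mean of $F$ when $(q,\theta)$ has law $\mu$ at the start of the window. All windows below have length at least one.

### A. Loss of memory

**Lemma 4.** Let $f$ be prescribed and vanish before the window $I$ of $F$. If $I$ starts at least $|I|L^3$ after the times of $W$, then
$$\int_W(F-\mathbb E^f_\mu F)\,\rho\,da\lesssim\varepsilon^2\sup\rho .$$

*Proof.* Discard the points with $\cos\gamma<\varepsilon^2$. Average the remaining arc over translations in $(\beta,\gamma,s)$, using a smooth kernel of width $\varepsilon^3$. By Lemma 3, these changes cost $\lesssim\varepsilon^2\sup\rho$.

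A time $w/4$ after the last time of $W$, all these orbits are in free flight, provided $l_0$ is small. They then have a density with respect to $\mu$. Its Lipschitz norm is at most the mass times a fixed power of $1/\varepsilon$.

Regard $F$ as a function of the state at the start of $I$. The states whose current flight has margin at most $x$ have $\mu$-measure $O(x)$, since a transverse shift changes each small $d_O$ at a rate bounded below. Within $I$ the flow distorts $\mu$ by at most a factor two. Outside a set of measure $\lesssim e^{-L^2}$, therefore, all margins during $I$ and the initial distance to the disks exceed $e^{-L^2}$.

On such orbits each collision magnifies distances by at most $Ce^{L^2}$. Mollification thus approximates $F$ in $L^1(\mu)$, with error $\lesssim e^{-L^2}$, by a function with Lipschitz norm at most $\exp(C|I|L^2)$. Now apply (4) over a time of order $|I|L^3$ or more. ∎

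**Corollary.** Let $f$ be any force and let $|W|\ge e^{-L^4}$. If $I$ starts at least $L^6+|I|L^3$ after the times of $W$, then
$$\mathbb E_WF-\mathbb E_\mu^0F\lesssim\varepsilon.\tag{16}$$

*Proof.* After $L^5$ collisions, (13) gives a family with $\mathcal Z\le C\cdot\text{mass}$. Switch off the force by Lemma 3 with $\delta=\varepsilon$, and apply Lemma 4. ∎

The mean current is itself of order $\varepsilon$, so (16) does not determine it. The next lemma gains the missing half power by combining two small factors. A change of force in the distant past alters only a small mass, and that mass has a small mean by (16).

**Lemma 5.** Let $f,\tilde f$ be prescribed forces that agree for $s\ge i+2$, and let $W$ have times $i+O(1)$. Let $F=\int\psi(s)e(s)\,ds$, where $\|\psi\|_{C^2}\lesssim1$ and $\psi$ is supported in $[j,j+2]$, with $L^7\le j-i\lesssim1$. Then
$$\int_W(F^f-F^{\tilde f})\,\rho\,da\lesssim\varepsilon^{3/2}\sup\rho .$$

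*Proof.* We may assume $|W|\ge e^{-L^4}$, since otherwise the claim is trivial. Put $n=L^2$ and $x=\varepsilon^{1/2}$. Iterate $W$ through $n$ collisions under $f$, and cut the curves of length at least $x$ into arcs with lengths in $[x,2x]$.

Call such an arc $\Gamma$ good if all its points have their first $n$ margins, and their initial distances to the ends of $W$, at least $x$. These quantities vary by $O(x)$ on an arc, by (a). So by Lemma 2 the mass outside the good arcs is $\lesssim x\sup\rho$.

Apply the continuation of Lemma 3 to the linear path from $f$ to $\tilde f$, with $\delta=\varepsilon$ and with $\beta_n$ fixed. The preimage $V\subset W$ of a good arc is carried to an interval $\tilde V\subset W$, and these intervals are disjoint. Put $B=0$ on each $V$ and $B=1$ elsewhere. Put $\tilde B(\tilde a)=1-1/\mathcal J(a)$ on each $\tilde V$ and $\tilde B=1$ elsewhere. Then
$$\int(F^f-F^{\tilde f})\rho=\int BF^f\rho-\int\tilde BF^{\tilde f}\rho+\sum_V\int_V\big[F^f(a)-F^{\tilde f}(\tilde a)\big]\rho\,da .\tag{17}$$

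*The first two terms.* By (15), $\int(|B|+|\tilde B|)\rho\lesssim x\sup\rho$. On good orbits $J\le Cx^{-1/2}$. Hence there are at most $e^{CL^3}$ intervals $V$, and on each of them $\ln(d\tilde a/da)$ has Lipschitz constant at most $e^{CL^3}$.

Cut $W$ into subarcs with lengths in $[e^{-L^4},2e^{-L^4}]$. Those containing an endpoint of some $V$ or $\tilde V$ have negligible total mass. On each of the others, $B$ and $\tilde B$ are constant up to $O(\varepsilon^2)$. Apply (16) to each subarc, noting that $\mathbb E^0_\mu F=0$. Both terms are $\lesssim\varepsilon x\sup\rho$.

*The last term.* After boundedly many collisions the inhomogeneous terms in (14) vanish, while $N_l\lesssim\varepsilon$ for all $l\le n$. Consequently
$$\eta_l,\ \alpha_l,\ c_l,\ \upsilon_{l+1}-\upsilon_l\lesssim\varepsilon^2\qquad\text{for } l\ge n/2 .$$
At these collisions the matched orbits differ by $\lesssim\varepsilon^2$ in $\beta$, $\gamma$ and the flight length, and by $\lesssim\varepsilon$ in $s$. A common time shift affects the slope map only through $f$, hence by $\lesssim\varepsilon^2$. By (c), the slopes at collision $n$ differ by $\lesssim\varepsilon^2$.

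View $\Gamma$ and the $n$th image $\tilde\Gamma$ of $\tilde V$ as graphs over their common $\beta$-interval. We have shown that, after a constant time shift $\Delta\lesssim\varepsilon$, their $C^1$ distance is $\lesssim\varepsilon^2$. This shift replaces $f(s)$ by $f(s+\Delta)$ and $\psi(s)$ by $\psi(s+\Delta)$.

Lemma 3 with $\delta=\varepsilon^2$ removes the differences between the curves and between the forces. The cost is $\lesssim\varepsilon^2/x$ times the mass of $\Gamma$, since $|\Gamma|\ge x$. Finally, $\psi(s+\Delta)-\psi(s)-\Delta\psi'(s)\lesssim\varepsilon^2$, and the mean of $\Delta\int\psi'e\,ds$ on $\Gamma$ is $\lesssim\varepsilon^2$ by (16). Summing over $\Gamma$ bounds the last term of (17) by $\lesssim\varepsilon^{3/2}\sup\rho$. ∎

### B. The mean current

**Proposition.** Consider the true force. Let $|W|\ge e^{-L^4}$, and let $W$ have times $j-L^{11}+O(1)$. Let $y_0(s)$ be the orbit of $Y_0$ through the point $(y,s)$ of one state of $W$. For $\psi$ as in Lemma 5,
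$$\mathbb E_W\int\psi e\,ds-\varepsilon e_1\int\psi(s)\int_0^\infty K(r)\,k\big(y_0(s-r)\big)\,dr\,ds\lesssim\varepsilon^{3/2}.\tag{18}$$

*Proof.* Iterate $L^5$ collisions, so that $\mathcal Z\le C\cdot\text{mass}$. On all orbits and at all times considered, $y(s)-y_0(s)\lesssim\varepsilon$. Lemma 3 with $\delta=\varepsilon^2$ therefore replaces the true force by the prescribed force $f(s)=\varepsilon k(y_0(s))$, at a cost $\lesssim\varepsilon^2$.

Let $\chi$ be smooth, with $\chi=0$ for $s\le0$ and $\chi=1$ for $s\ge1$. Put $f_i(s)=\chi(s-i)f(s)$. For a given curve of the family, $f_i$ acts as $f$ when $i$ is early enough. The forces $f_i$ and $f_{i+1}$ differ only on $[i,i+2]$. Stop the curve at time $i-C$ and apply Lemma 5. Summing over $i$, we may replace $f$ by $f_*=f_{i_*}$, where $i_*=j-L^7$, at a cost $\lesssim\varepsilon^{3/2}$.

Under $f_*$ the flow of $(q,\theta)$ has divergence $-f_*\cos\theta$, and collisions preserve volume. A change of variables gives the Kawasaki identity
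$$\mathbb E_\mu^{f_*}\int\psi(s)\,e(s)\exp\Big(-\int_{i_*}^sf_*\cos\theta\,ds'\Big)ds=\int\psi\,ds\;\mu(e)=0 .$$
By Lemma 4, the mean of this observable over our family is $\lesssim\varepsilon^2$. Expanding the exponential, we obtain
$$\mathbb E\int\psi e\,ds-\mathbb E\int\psi(s)\int_{i_*}^sf_*(s')\,e(s)\cos\theta(s')\,ds'\,ds\lesssim\varepsilon^2 .$$
The double integral is $\varepsilon$ times an observable. By (16), we may evaluate it in equilibrium with error $\lesssim\varepsilon^2$; curves shorter than $e^{-L^4}$ carry negligible mass. Since $K$ decays exponentially, this gives (18). ∎

### C. Proof of Theorem 1

*Initial data.* Remove a set of initial directions of arbitrarily small probability, and approximate their density in $L^1$ by a step function. We are left with finitely many intervals on which the first two collisions stay away from grazing. By (11) and (b), the states at the second collision form smooth curves in the cone, uniformly in $\varepsilon$. For large $A_1,A_2$ they form a standard family with bounded $\mathcal Z$. It suffices to treat this family.

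*One unit of time.* Put $\mathcal Y=(X,y)$, and let $\phi^s$ leave $X$ fixed. Define $\mathcal V_1=\partial_{X_1}+Y_1$ and $\mathcal V_2=\partial_{X_2}$. Let $G(X,h)$ be smooth and bounded with bounded derivatives, and put $G_l=\mathcal V_lG$. Then $G'=\varepsilon\sum_le_l\,G_l$, where in such sums $e_l$ denotes a component of the direction $e$. Set
$$b(\mathcal Y)=\int_0^\infty K(r)\Big[k\,G_1\circ\phi^r+\sum_l\mathcal V_l(G_l\circ\phi^r)\Big](\phi^{-r}\mathcal Y)\,dr .$$
Take a smooth partition of unity $\chi_j(s)=\chi_0(s-j)$ with $\chi_0$ supported in $[0,2]$. For $W$ as in the Proposition we claim that
$$\mathbb E_W\int\chi_j\Big[\sum_le_l\,G_l(\mathcal Y)-\varepsilon b(\mathcal Y)\Big]ds\lesssim\varepsilon^{3/2}.\tag{19}$$

Let $\mathcal Y_0(s)$ be the free orbit through a point of $W$, so that $\mathcal Y-\mathcal Y_0\lesssim\varepsilon$. With $s_1=j-L^7$, variation of constants gives
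$$G_l(\mathcal Y(s))=G_l\big(\phi^{s-s_1}\mathcal Y(s_1)\big)+\varepsilon\int_{s_1}^s\sum_{l'}e_{l'}(s')\,\mathcal V_{l'}(G_l\circ\phi^{s-s'})(\mathcal Y(s'))\,ds'.$$
In the integral we replace $\mathcal Y$ by $\mathcal Y_0$ and use (16). This produces the second term of $\varepsilon b$, with error $\lesssim\varepsilon^2$.

The other term is $G_l(\mathcal Y_0(s))$ plus a remainder $\lesssim\varepsilon$ determined by $\mathcal Y(s_1)$. Stop $W$ at $s_1$ and cut the longer curves into arcs of length $\asymp\varepsilon^2$. On each resulting curve the remainder is a fixed function of $s$, up to an error $\lesssim\varepsilon^2$. By (16), its contribution is $\lesssim\varepsilon^2$. The Proposition, applied to $\psi=\chi_jG_l(\mathcal Y_0)$, produces the first term of $\varepsilon b$. This proves (19).

*The generator.* The difference $b-\langle b\rangle_h$ equals $Y_0\hat b$ for a smooth $\hat b$ that is bounded together with its derivatives. Its integral over a time $\Delta$ is therefore $O(1+\varepsilon\Delta)$. The map $G\mapsto\langle b\rangle_h$ is a second-order operator with smooth bounded coefficients and principal part $\mathsf a\ge0$.

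For $h_1<h<h_2$ this operator is $\mathcal L$. To see this, note that
$$\mathcal V_1(2X_1-h)+\operatorname{div}Y_1=2-g-k=k .$$
With respect to $e^{2X_1-h}dX\,dv\,d\zeta$, the adjoint of $\mathcal V_1+k$ is thus $-\mathcal V_1$. For a test function $\tilde G(X,h)$ supported in this range,
$$\int\tilde G\,\langle b\rangle_h\,\Xi\,dX\,dh=-\int\!\!\int_0^\infty K(r)\sum_l\langle\tilde G_l\cdot G_l\circ\phi^r\rangle_h\,dr\;\Xi\,dX\,dh=-\int\nabla\tilde G\cdot\mathsf a\nabla G\;\Xi\,dX\,dh,$$
which is (7). We write $\mathcal L$ also for the operator of the modified system.

*Convergence.* Stopping at the integer times $j\le C\varepsilon^{-2}$ defines a refining sequence of partitions $\mathcal P_j$ of the initial curves. Each stopped family has $\mathcal Z\le C\varepsilon^{-2}$. So, except with probability $O(\varepsilon^6)$, all the stopped curves met by an orbit are longer than $\varepsilon^{10}$.

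Condition on such a curve at time $j_0$. For each $j$ with $j_0+L^{11}\le j\le j_1-2$, stop it at $j-L^{11}$ and apply (19). The curves shorter than $e^{-L^4}$ again have negligible mass, and the omitted times contribute $\lesssim\varepsilon$. Multiplying by $\varepsilon$ and summing over at most $C\varepsilon^{-2}$ values of $j$, we get
$$\mathbb E\Big[G(j_1)-G(j_0)-\varepsilon^2\int_{j_0}^{j_1}\mathcal LG\,ds\;\Big|\;\mathcal P_{j_0}\Big]\lesssim\varepsilon^{1/2}.\tag{20}$$
The constants depend on $G$ only through bounds on its derivatives.

At time $j$, the value of $(X,h)$ varies by $O(\varepsilon)$ on an element of $\mathcal P_j$. Up to this error the process is adapted. Apply (20) to a smooth $G$ comparable to the squared distance from the current value, truncated at one. The conditional mean of the truncated squared increment is then at most $C\varepsilon^2(j_1-j_0)+o(1)$, outside the exceptional event. Slowly varying cutoff functions $G$ give tightness at each fixed time.

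By Kurtz's criterion [12, Ch. 3, Theorem 8.6] the processes are tight. Their limits are continuous, because the increments over a unit of $s$ are $O(\varepsilon)$. By (20), every limit solves the martingale problem for $\mathcal L$. That problem has a unique solution, since the coefficients are smooth and bounded with bounded derivatives [13].

*Averages.* By approximation we may take $F$ smooth. Subtract its $\theta$-average, and let $I_j$ be the integral of the difference over $[j,j+1]$. Replacing $y$ by $y_0$ and using (16) gives $\mathbb E[I_j\mid\mathcal P_{j-L^7}]\lesssim\varepsilon$ outside the exceptional event. For $i\le j-L^8$, fact (a) shows that $I_i$ is constant up to $O(\varepsilon)$ on the elements of $\mathcal P_{j-L^7}$. A sum of $N\le C\varepsilon^{-2}$ terms therefore satisfies
$$\mathbb E\Big(\sum I_j\Big)^2\lesssim N+\varepsilon N^2=o(\varepsilon^{-4}).$$
The remaining function of $y$ is averaged over the phase as $b$ was. Uniformity in $\bar s$ follows because the integrand is bounded.

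*Removal of the cutoff.* The modified and the original systems coincide until $h$ leaves $(h_1,h_2)$, and so do their limit diffusions. By Section IV A, the probability that the limit leaves this interval before a fixed time tends to zero as $h_1\to0$ and $h_2\to\infty$. This proves Theorem 1. ∎

## VII. Conclusions

We have shown that an arbitrarily weak field makes the Nosé–Hoover thermostated Lorentz gas forget the first integral of its thermostat on times of order $\varepsilon^{-2}$. The resulting slow motion is determined by the velocity spectrum of the billiard at the harmonics of the thermostat oscillation.

For every regular response time, the steady state (9) and the conductivity (10) replace the numerical picture of Ref. [4] at weak fields by exact formulas. The density is never canonical, and the conductivity exceeds $D$. Both approach the values of the Gaussian thermostat as $\tau\to0$.

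These results take $\varepsilon\to0$ before $\varepsilon^2t\to\infty$. They do not describe $t\to\infty$ at fixed field, where rare passages through very low speeds may matter. They also leave open the attractor and the three variations of the thermostat studied in Ref. [4]. Finally, we have not decided whether exceptional response times exist. Strict positivity of $\hat K$ would extend Theorems 2 and 3 to every $\tau$.
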